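\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\Lin}{\mathrm{L}}
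\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title[The Fermionic Projector in Large Potentials]{The Fermionic Projector in Large External Potentials and Asymptotically Static Space-Times: Hadamard Form and Optimal Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fermionic projector in Minkowski space is of Hadamard form for external potentials of arbitrary size. It suffices that, for large times, the time derivatives of the potential are integrable in the sup-norm and its Hermitian part stays below the mass. This removes the smallness assumption and the quadratic decay from a theorem of Finster, Murro and R\"oken. The decay condition is optimal: below every non-integrable decay rate there is a potential for which the fermionic projector exists but is not of Hadamard form. The theorem extends to asymptotically static space-times in which the static observers are not too strongly accelerated, and a static example shows that some such restriction is needed.
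\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A state of a quantum Dirac field is suitable for renormalized perturbation theory if its two-point function has the Hadamard singularity structure. There are many such states, and the difficulty is to single out one of them. Finster and Reintjes~\cite{FR} proposed a covariant choice, the fermionic projector, which is defined through the spectral decomposition of the fermionic signature operator. This construction has been analyzed in several backgrounds where the Dirac equation can be separated, among them plane waves~\cite{FR2}, de Sitter space-time~\cite{FR, DFMR} and black holes~\cite{FRo, FK}.

Without symmetries, the only proof of the Hadamard property known to us is due to Finster, Murro and R\"oken~\cite{FMR} (see also~\cite[Chapter~19]{FKT}). They consider the equation
\begin{equation} \label{dirac}
(i \gamma^j \partial_j + \B - m)\, \psi_m = 0
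\end{equation}
in Minkowski space and assume that
\begin{equation} \label{old}
|\B(t)|_{C^2} \leq \frac{c}{1+|t|^{2+\varepsilon}}\,, \quad
\int_\R |\partial_t^p \B|_{C^0}\, dt < \infty \;\text{ for all } p\,, \quad
\int_\R |\B|_{C^0}\, dt < \sqrt{2}-1\,,
\end{equation}
where the $C^k$-norms are taken in the spatial variables. They also express the hope that the construction gives Hadamard states in curved space-times.

In this paper we show that the first and the third condition in~\eqref{old} can be replaced by a one-sided bound at large times. We determine the exact decay which is needed, and we extend the result to curved space-times. We now state these results and relate them to earlier work. Throughout, a \emph{potential} is a smooth matrix-valued function~$\B$ for which~$\gamma^0 \B$ is Hermitian, and the mass varies in an interval~$I=(m_L,m_R)$ with~$0<m_L<m_R<\infty$.

\subsubsection*{\bf The Mass Oscillation Property}
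The fermionic signature operator~$\Sig_m$ is defined once the strong mass oscillation property has been established (see Section~\ref{secdefs}). Our hypotheses are that, for some~$t_0>0$,
\begin{gather}
\re \B := \tfrac{1}{2}\, (\B + \B^\dagger) \leq m_L \qquad \text{for } |t| \geq t_0\,, \label{size} \\
\int_{|t| \geq t_0} |\partial_t^p \B(t)|_{C^0}\, dt < \infty\,. \label{decay}
\end{gather}
Only~$p \geq 1$ will occur in~\eqref{decay}. Thus the potential may tend to zero arbitrarily slowly, or not at all, and for~$|t|<t_0$ nothing but smoothness is required. For an electromagnetic potential, \eqref{size} reads~$|A_0| \leq m_L$ and does not involve the vector potential.

\begin{Thm} \label{thmmop}
Assume that~\eqref{size} holds and that~\eqref{decay} holds for~$p=1$. Alternatively, assume that~$\int_\R |\B(t)|_{C^1}\, dt<\infty$. Then the strong mass oscillation property holds in~$I$, and
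\begin{equation} \label{mean}
\Sig_m = \tfrac{1}{2}\, \big( \sgn H_m^\tin + \sgn H_m^\tout \big) \qquad \text{for all } m \in I\,,
\end{equation}
where~$H_m^\tin$ and~$H_m^\tout$ are the asymptotic Hamiltonians in the Heisenberg picture.
\end{Thm}
\noindent
The second alternative contains~\cite[Theorem~1.2]{FMR}, where the first condition in~\eqref{old} is assumed.

\subsubsection*{\bf The Hadamard Form and the Optimal Decay}
The fermionic projector is~$P=-\chi_{(-\infty,0)}(\Sig_m)\, k_m$, where~$k_m$ is the causal fundamental solution. Our main result is the following.

\begin{Thm} \label{thmhad}
Assume that~\eqref{size} holds and that~\eqref{decay} holds for all~$p \geq 1$. Then the fermionic projector is of Hadamard form for every~$m \in I$.
\end{Thm}
\noindent
Under the conditions~\eqref{old}, these hypotheses hold for every interval~$I$, so that we recover~\cite[Theorem~1.3]{FMR}. The construction of a pure quasi-free state in~\cite[Section~6]{FMR} only uses the spectral projections of~$\Sig_m$. It therefore yields a distinguished pure Hadamard state for all potentials in Theorem~\ref{thmhad}.

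The constant~$m_L$ in~\eqref{size} cannot be increased (Section~\ref{secstatic}). The next theorem shows that~\eqref{decay} is sharp as well.

\begin{Thm} \label{thmsharp}
Let~$a : [0,\infty) \to (0,\infty)$ be non-increasing with~$\int_0^\infty a\, dt=\infty$, and let~$m, \varepsilon>0$ and~$q \geq 1$ be given. Then there is a potential with
\begin{align}
|\partial^\alpha \B(t)|_{C^0} &\leq C_\alpha\, a(|t|) && \text{for all space-time multi-indices } \alpha\,, \label{env} \\
\int_\R |\partial^\alpha \B(t)|_{C^0}\, dt &\leq \varepsilon && \text{for } |\alpha| \leq q\,, \label{small}
\end{align}
for which the strong mass oscillation property holds in every interval~$I$, but the fermionic projector of mass~$m$ is not of Hadamard form.
\end{Thm}
\noindent
Hence, for positive non-increasing~$a$, the bounds~\eqref{env} guarantee the Hadamard form \emph{if and only if~$a$ is integrable}. For~$a(t)=(1+t)^{-\kappa}$ this means~$\kappa>1$. Moreover, finitely many of the conditions~\eqref{decay} never suffice, however small the potential is. Our counterexample is a general matrix potential. We do not determine the optimal decay within the class of electromagnetic potentials, or for the mass oscillation property alone.

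\subsubsection*{\bf Curved Space-Times}
Let~$\M = \R \times \Sigma$ be a four-dimensional globally hyperbolic spin manifold with metric~$g = N^2 dt^2 - h_t$, the slices~$t=\text{const}$ being Cauchy surfaces. Fix a reference metric of bounded geometry on~$\Sigma$ (any metric if~$\Sigma$ is compact). We call~$(g,\B)$ \emph{asymptotically static} if the following holds for~$|t| \geq t_0$. The fields~$N^{\pm 1}$, $h_t^{\pm 1}$ and~$\B$ are uniformly bounded in every spatial $C^k$-norm, and all time derivatives of order~$p \geq 1$ of~$N$, $h_t$ and~$\B$ are integrable in time in these norms. Here spinors at different times are identified as in Section~\ref{secham}.

\begin{Thm} \label{thmcurved}
Let~$(g,\B)$ be asymptotically static, and assume that
\begin{equation} \label{accel}
\re \B + \tfrac{1}{2}\, |\nabla \log N|_{h_t} \leq m_L \qquad \text{for } |t| \geq t_0\,.
\end{equation}
Then the strong mass oscillation property and~\eqref{mean} hold in~$I$, and the fermionic projector is of Hadamard form for every~$m \in I$.
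\end{Thm}
\noindent
The spatial gradient~$\nabla \log N$ is the acceleration of the static observers. If~$\B=0$ and the space-time is asymptotically ultrastatic, the theorem covers all masses. For a general lapse function, the condition~\eqref{accel} cannot be omitted:

\begin{Thm} \label{thmstatic}
On~$\R \times (\R/2\pi \mathbb{Z})^3$ consider the static metric
\[ g=(2+\cos 2x^3)^2\, (dt^2 - d\vec{x}^{\,2}) \]
with the trivial spin structure and~$\B=0$. There is an interval~$I$ in which the strong mass oscillation property holds, but the fermionic projector is not of Hadamard form for any~$m \in I$.
\end{Thm}

We close the introduction with the methods and their origins. In~\cite{FMR} smallness is needed to keep the spectrum of~$\Sig_m$ away from zero, so that the spectral projections can be written as contour integrals. We need no such gap. By~\eqref{mean}, every vector in the negative spectral subspace of~$\Sig_m$ is the sum of a solution of negative frequency in the past and a solution of negative frequency in the future, and this determines its wave front set.

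For short-range potentials, \eqref{mean} is a resummation of~\cite[Proposition~4.4]{FMR}, and an interpolation of this kind was found in de Sitter space-time in~\cite{FR}. Rewriting the space-time inner product as a boundary term with a factor~$1/(m-m')$ is also familiar from~\cite{FR, FRo}. We regard this factor as a Hilbert transform and use it in a positive commutator estimate in the tradition of Morawetz and Kato~\cite{Mo, Ka68}.

The Hadamard property of the in and out states themselves was proved by G\'erard and Stoskopf~\cite{GS}, following~\cite{GW}. They use pseudo-differential calculus and assume that the $p$-th time derivatives are~$O(|t|^{-\mu-p})$ for some~$\mu>0$, together with all their spatial derivatives. Since Theorem~\ref{thmhad} assumes neither a rate nor bounds on spatial derivatives, we give a different proof (Proposition~\ref{prpout}).

\section{Preliminaries}
\subsection{The Dirac Equation in Hamiltonian Form} \label{secham}
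We treat Minkowski space and curved space-times together. The Dirac operator is~$i\gamma^j \nabla_j + \B$, the spin scalar product is~$\Sl .|. \Sr$, and~$\gamma^0$ is Clifford multiplication by the future unit normal of the slices. On each slice we use the scalar product~$2\pi \int \Sl .|\gamma^0 . \Sr$, which is antilinear in the first argument. The dagger denotes the pointwise adjoint with respect to~$\Sl .|\gamma^0 . \Sr$.

As in~\cite{GS}, we pass to the metric~$N^{-2} g$, transport spinors in parallel along the $t$-lines, and absorb the volume density into the wave function. This identifies the $L^2$-spaces of all slices with one Hilbert space~$(\K, (.|.))$. The Dirac equation becomes
\begin{equation} \label{ham}
i \partial_t \psi_m = H_m(t)\, \psi_m\,, \qquad H_m(t) = D(t) + \beta\, (m-\B)\,, \qquad \beta := N \gamma^0\,.
\end{equation}
Here~$D(t)$ is the Riemannian Dirac operator of~$N^{-2} h_t$, which anti-commutes with~$\gamma^0$ (see~\cite{BGM}). In Minkowski space, $N=1$ and~$D=-i \gamma^0 \vec{\gamma} \vec{\nabla}$. The space-time inner product is
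\begin{equation} \label{stip}
\bra \psi | \phi \ket := \int_\M \Sl \psi | \phi \Sr\, d\mu_\M = \frac{1}{2\pi} \int_\R \big( \psi(t) \,|\, \beta\, \phi(t) \big)\, dt\,.
\end{equation}
The time evolution~$U_m(t,s)$ is unitary on~$\K$ and preserves~$C^\infty_0(\Sigma)$. The solution space~$\H_m$ is identified with~$\K$ by evaluation at any fixed time. The causal fundamental solution~$k_m$ is characterized by
\begin{equation} \label{dual}
(\psi \,|\, k_m f) = \bra \psi | f \ket \qquad \text{for } \psi \in \H_m,\; f \in C^\infty_0(\M)\,.
\end{equation}

\subsection{The Mass Oscillation Property and the Hadamard Condition} \label{secdefs}
Let~$\H^\infty$ be the space of families of solutions~$\psi=(\psi_m)_{m \in I}$ with Cauchy data in~$C^\infty_0(\Sigma \times I)$. Its completion with respect to~$(\psi|\phi) := \int_I (\psi_m|\phi_m)\, dm$ is identified with~$L^2(I,\K)$. We set~$(T\psi)_m = m\, \psi_m$ and~$\p \psi = \int_I \psi_m\, dm$.

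The \emph{strong mass oscillation property}~\cite{FR} states that for~$\psi, \phi \in \H^\infty$ the function~$\Sl \p\psi | \p\phi \Sr$ is integrable and that~$|\bra \p\psi | \p\phi \ket| \leq c \int_I \|\psi_m\|\, \|\phi_m\|\, dm$, with~$c$ independent of~$\psi$ and~$\phi$. It clearly follows from integrability and a representation
\begin{equation} \label{Sdef}
\bra \p\psi | \p\phi \ket = \int_I (\psi_m \,|\, \Sig_m \phi_m)\, dm
\end{equation}
with uniformly bounded operators~$\Sig_m$. These are the fermionic signature operators. They are fixed for every~$m$ by requiring that the integrand in~\eqref{Sdef} be continuous. In each of our results we shall exhibit such a continuous family.

Let~$\Nc^\pm$ be the set of null covectors~$\xi$ with~$\mp \xi(\partial_t)>0$, so that~$\Nc^+$ corresponds to waves~$e^{-i\omega t}$ with~$\omega>0$. A pair of complementary orthogonal projections~$\Pi^\pm$ on~$\H_m$ is called \emph{Hadamard} if the kernels of~$\Pi^\pm k_m$ satisfy
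\begin{equation} \label{had}
\WF'(\Pi^\pm k_m) \subset \Nc^\pm \times \Nc^\pm\,.
\end{equation}
The fermionic projector is of \emph{Hadamard form} if this holds for~$\Pi^+=\chi_{[0,\infty)}(\Sig_m)$ and~$\Pi^-=\chi_{(-\infty,0)}(\Sig_m)$. This is the standard microlocal formulation~\cite{Ra, SV, GS} of the short-distance expansion used in~\cite{FMR}. Indeed, since~$\Pi^+ k_m + \Pi^- k_m = k_m$, the condition~\eqref{had} determines both kernels up to smooth terms. They thus agree, up to smooth terms, with the kernels obtained from the vacuum by switching on the potential, to which the propagation of the Hadamard expansion is applied in~\cite[Section~5.2]{FMR}.

The following criterion is a variant of the description of Hadamard states by Hilbert space valued distributions in~\cite{SVW}.

\begin{Lemma} \label{lemcrit}
The pair~$\Pi^\pm$ is Hadamard if and only if~$\WF(\psi) \subset \Nc^\pm$ for every~$\psi \in \Pi^\pm \H_m$.
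\end{Lemma}
\begin{proof}
Let~$f$ be a test spinor supported in a chart, and put~$f_\xi = e^{i \xi x} f$. Let~$\Gamma$ be a closed cone such that~$\supp f \times \Gamma$ does not meet~$\Nc^\pm$. By~\eqref{dual},
\begin{equation} \label{supform}
\bra f_\xi | \Pi^\pm k_m f_\xi \ket^{1/2} = \|\Pi^\pm k_m f_\xi\| = \sup \big\{ |\bra f_\xi | \psi \ket| \,:\, \psi \in \Pi^\pm \H_m,\; \|\psi\| \leq 1 \big\}\,.
\end{equation}
If~\eqref{had} holds, the left side decays rapidly in~$\Gamma$, which gives~$\WF(\psi) \subset \Nc^\pm$.

Conversely, suppose that~$\bra f_\xi|\psi \ket$ decays rapidly in~$\Gamma$ for each~$\psi \in \Pi^\pm \H_m$. By the uniform boundedness principle, so does~\eqref{supform}. As~\eqref{supform} is bounded for all~$\xi$, the Schwarz inequality gives~$\WF'(\Pi^\pm k_m) \subset (\Nc^\pm \cup 0) \times (\Nc^\pm \cup 0)$. The two wave front sets are therefore disjoint, and so both lie in~$\WF'(k_m)$. In the latter set neither covector vanishes.
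\end{proof}

\subsection{The Asymptotic Hamiltonians} \label{secasy}
Our proofs use only the following properties, which are imposed separately on each of the half-lines~$t \geq t_0$ and~$t \leq -t_0$.
\begin{itemize}
\item[(A)] $N$ is bounded above and below by positive constants. There is a Hilbert space~$\W \subset \K$, containing~$C^\infty_0(\Sigma)$ densely, on which all~$H_m(t)$ are self-adjoint. Their graph norms are equivalent to~$\|.\|_\W$, uniformly in~$t$ and~$m \in \overline{I}$.
\item[(B$_p$)] $\|\partial_t^p H_m(t)\, f\| \leq b_p(t)\, \|f\|_\W$ for~$f \in C^\infty_0(\Sigma)$ and~$m \in \overline{I}$, with~$b_p$ integrable.
\item[(C)] $G(t) := \beta H_{m_L}(t) + H_{m_L}(t)\, \beta \geq 0$ on~$C^\infty_0(\Sigma)$.
\end{itemize}
Let us verify them in our two settings. From~\eqref{ham},
\[ G = 2N^2\, (m_L - \re \B) + \gamma^0\, [N,D]\,, \]
and the last term is a multiplication operator of pointwise norm~$N\, |\nabla N|_{h_t}$. Thus~\eqref{size} and~\eqref{accel} imply~(C).

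In Minkowski space, (B$_p$) follows from~\eqref{decay}. The operator~$H_{m_L}(\pm t_0)$ is essentially self-adjoint on~$C^\infty_0$ by finite propagation speed~\cite{Ch}, and we let~$\W$ be the domain of its closure. By~\eqref{decay} for~$p=1$, the differences~$H_m(t)-H_{m_L}(\pm t_0)$ are uniformly bounded, which gives~(A).

In the setting of Theorem~\ref{thmcurved} we take the space~$\W=W^{1,2}$ of the slice~$t=\pm t_0$. The metrics~$N^{-2}h_t$ are complete and of uniformly bounded geometry, so~(A) follows from~\cite{Ch} and the Lichnerowicz formula. By the variation formula for the Dirac operator~\cite{BGM}, $\partial_t^p D$ is an operator of first order. Each term in its coefficients is a bounded multiple of a time derivative of~$N^{-2}h_t$ or of a spatial derivative thereof. This gives~(B$_p$).

From now on we work on the half-line~$t \geq t_0$. The past is reduced to this case by the substitution
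\begin{equation} \label{reverse}
\psi(t) \to \psi(-t)\,, \qquad H_m(t) \to -H_m(-t)\,, \qquad \beta(t) \to -\beta(-t)\,,
\end{equation}
which preserves the evolution equation, the relation~$\partial_m H_m=\beta$ and all three conditions. We fix an open interval~$I'$ whose closure lies in~$I$. Constants may depend on~$I'$.

\begin{Lemma} \label{lemasy}
Assume {\rm (A), (B$_1$)} and {\rm (C)}. Then the following holds uniformly for~$m \in I'$ and~$t,s \geq t_0$.
\begin{itemize}
\item[(i)] There is~$\delta>0$ such that~$H_m(t)$ has no spectrum in~$(-\delta,\delta)$.
\item[(ii)] $U_m(t,s)$ is bounded on~$\W$.
\item[(iii)] As~$t \to \infty$, the operators~$\tilde{H}_m(t) := U_m(t_0,t)\, H_m(t)\, U_m(t,t_0)$ converge in~$\Lin(\W,\K)$ to an operator~$H^\tout_m$. It is self-adjoint on~$\W$ and has no spectrum in~$(-\delta,\delta)$.
\end{itemize}
Moreover, $\sgn \tilde{H}_m(t) \to \sgn H_m^\tout$ strongly, and~$\sgn H_m^\tout$ is strongly continuous in~$m$.
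\end{Lemma}
\begin{proof}
With~$\mu=m-m_L$ and~$f \in C^\infty_0(\Sigma)$ we have
\[ \|H_m f\|^2 = \|H_{m_L} f\|^2 + \mu\, (f|Gf) + \mu^2\, \|\beta f\|^2 \geq (\mu \inf N)^2\, \|f\|^2\,. \]
This proves~(i) and shows that~$\|H_m(t) f\|$ is equivalent to~$\|f\|_\W$. A smooth, spatially compact solution satisfies
\begin{equation} \label{energy}
(\partial_t + i H_m)\, (H_m \psi_m) = \dot{H}_m\, \psi_m\,.
\end{equation}
Hence~$\big| \partial_t \|H_m \psi_m\| \big| \leq C b_1 \|H_m \psi_m\|$, and Gr\"onwall's inequality gives~(ii).

By~\eqref{energy} and~(ii), $\|\tilde{H}_m(t') - \tilde{H}_m(t)\|_{\Lin(\W,\K)} \leq C \int_t^{t'} b_1$, so the limit in~(iii) exists. The inverses~$\tilde{H}_m(t)^{-1}$ are bounded in~$\Lin(\K,\W)$ and therefore converge as well. The limit~$H_m^\tout$ is thus symmetric and bijective, hence self-adjoint, and its inverse has norm at most~$1/\delta$ on~$\K$.

Since~$\beta$ is bounded, $\tilde{H}_m(t)^{-1}$ is norm continuous in~$m$ as an operator on~$\K$. The same is then true of the uniform limit~$(H_m^\tout)^{-1}$. The last two assertions follow because, outside~$(-\delta,\delta)$, the sign agrees with a bounded continuous function.
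\end{proof}
\noindent
We regard~$H_m^\tout$, and the analogous limit~$H_m^\tin$ for~$t \to -\infty$, as operators on~$\H_m$.

\section{The Mass Oscillation Property}
The goal of this section is the following result.

\begin{Thm} \label{thmmopgen}
Under the conditions {\rm (A), (B$_1$)} and {\rm (C)}, the strong mass oscillation property and the formula~\eqref{mean} hold in~$I$.
\end{Thm}
\noindent
It suffices to consider families supported in~$I'$, which we do throughout.

\subsection{The Space-Time Inner Product as a Boundary Term}
For two families of solutions, \eqref{ham} gives
\begin{equation} \label{green}
\partial_t\, (\psi_m | \phi_{m'}) = i\,(m-m')\, (\psi_m | \beta \phi_{m'})\,.
\end{equation}
On~$L^2(I',\K)$ we introduce the Hilbert transform in the mass,
\[ (\sJ \phi)_m := \frac{1}{\pi i}\, \mathrm{PP}\!\int \frac{\phi_{m'}}{m-m'}\, dm'\,. \]
It is the compression to~$I'$ of the Fourier multiplier~$e^{-ims} \mapsto \sgn(s)\, e^{-ims}$. Consequently, $\sJ$ is self-adjoint, $\|\sJ\| \leq 1$, and
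\begin{equation} \label{shift}
e^{iaT}\, \sJ\, e^{-iaT} \to \pm 1 \quad \text{strongly as } a \to \pm\infty\,.
\end{equation}
Dividing~\eqref{green} by~$m-m'$ and integrating, we obtain for~$\psi, \phi \in \H^\infty$
\begin{equation} \label{boundary}
\frac{1}{2\pi} \int_{t_1}^{t_2} (\p\psi \,|\, \beta\, \p\phi)\, dt = \frac{1}{2}\, \big( \psi(t) \,|\, \sJ\, \phi(t) \big) \Big|_{t=t_1}^{t=t_2}\,.
\end{equation}

\begin{Remark}
No assumption at infinity was used for~\eqref{boundary}. Thus~$|\bra \p\psi|\p\phi \ket| \leq \|\psi\|\,\|\phi\|$ whenever the integral exists. By~\cite[Theorem~4.2]{FR}, such a bound together with~$\bra \p T\psi|\p\phi \ket = \bra \p\psi|\p T\phi \ket$ is equivalent to the strong mass oscillation property. Integrability and this identity are part of the weak mass oscillation property of~\cite{FR}. Hence the weak property implies the strong one in every globally hyperbolic space-time.
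\end{Remark}

\subsection{Proof of Square Integrability using a Positive Commutator}
We write~$\mu=m-m_L$ and~$\mu'=m'-m_L$. Let~$\sL$ be the principal value operator on~$L^2(I',\K)$ with kernel
\[ L(m,m') = \frac{1}{\pi i}\, \frac{2 \sqrt{\mu \mu'}}{\mu^2-\mu'^2}\,. \]
After a unitary change of variables, this is the Hilbert transform in~$\mu^2$. Hence~$\sL$ is self-adjoint and~$\|\sL\| \leq 1$. Since~$2\sqrt{\mu\mu'}/(\mu+\mu') = 1+O((m-m')^2)$, the operator~$\sL-\sJ$ has a bounded kernel.

\begin{Lemma} \label{lemmor}
For every~$\psi \in \H^\infty$ and~$t \geq t_0$,
\begin{equation} \label{mor}
\frac{d}{dt} \re \big( \psi(t) \,|\, \sL H(t)\, \psi(t) \big) \geq \frac{1}{\pi}\, \big\| \beta\, \p(\sqrt{\mu}\, \psi)(t) \big\|^2 - C\, b_1(t)\, \|\psi(t_0)\|_{L^2(I',\W)}^2\,,
\end{equation}
where~$(H\psi)_m = H_m \psi_m$.
\end{Lemma}
\begin{proof}
Set~$e(m,m') = \frac{1}{2} \big( (H_m \psi_m | \psi_{m'}) + (\psi_m | H_{m'} \psi_{m'}) \big)$. We use~\eqref{energy} and the identity~$H_m \beta + \beta H_{m'} = G + (\mu+\mu')\, \beta^2$ to obtain
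\[ \partial_t e = \tfrac{1}{2} \big( (\dot{H}_m \psi_m | \psi_{m'}) + (\psi_m | \dot{H}_{m'} \psi_{m'}) \big) + \tfrac{i}{2}\, (\mu-\mu')\, \big( \psi_m \,|\, (G+(\mu+\mu') \beta^2)\, \psi_{m'} \big)\,. \]
Integration against~$L(m,m')$ yields
\[ \frac{d}{dt} \re (\psi | \sL H \psi) = \re (\psi | \sL \dot{H} \psi) + \frac{1}{\pi}\, \|\beta\, \p(\sqrt{\mu}\, \psi)\|^2 + \frac{1}{\pi} \iint \frac{\sqrt{\mu\mu'}}{\mu+\mu'}\, (\psi_m | G \psi_{m'})\, dm\, dm'\,. \]
The first term on the right is estimated by~(B$_1$) and Lemma~\ref{lemasy}~(ii). The double integral equals~$\int_0^\infty (\phi_\sigma | G \phi_\sigma)\, d\sigma$ with~$\phi_\sigma = \p(\sqrt{\mu}\, e^{-\sigma \mu} \psi)$, and is therefore non-negative by~(C).
\end{proof}

\begin{Lemma} \label{lemL2}
For every~$\psi \in \H^\infty$ we have~$\int_{t_0}^\infty \|\p\psi(t)\|^2\, dt<\infty$. Moreover, if~$\sK$ is an integral operator in the mass with a scalar kernel in~$L^2(I' \times I')$, then~$\|\sK \psi(t)\| \to 0$ as~$t \to \infty$.
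\end{Lemma}
\begin{proof}
By Lemma~\ref{lemasy}~(ii), the function differentiated in~\eqref{mor} is bounded. Integrating~\eqref{mor} for the family~$\mu^{-1/2} \psi$ gives the first claim.

By~\eqref{green}, the integrable function~$\|\p\psi(t)\|^2$ has a bounded derivative, so it tends to zero. Applied to~$\eta_2(T)\psi$, this proves the second claim for kernels~$\eta_1(m)\, \eta_2(m')$ with~$\eta_1, \eta_2 \in C^\infty_0(I')$. Such kernels span a dense subspace of~$L^2(I' \times I')$, and~$\|\sK\|$ is bounded by the $L^2$-norm of the kernel.
\end{proof}
\noindent
In particular, $\Sl \p\psi | \p\phi \Sr$ is integrable on~$\M$.

\subsection{Proof of the Strong Mass Oscillation Property}
We identify families with their data at time~$t_0$, and write~$U(t)$, $\tilde{H}(t)$ and~$H^\tout$ for the direct integrals over~$I'$ of~$U_m(t,t_0)$, $\tilde{H}_m(t)$ and~$H_m^\tout$. Thus~$H^\tout$ is self-adjoint on~$L^2(I',\W)$. By~\eqref{boundary} and Lemma~\ref{lemL2}, the contractions~$U(t)^* \sJ\, U(t)$ converge weakly as~$t \to \infty$ to a self-adjoint contraction~$\sJ^\tout$.

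\begin{Prp} \label{prpJ}
$\sJ^\tout = \sgn H^\tout$.
\end{Prp}
\begin{proof}
For~$a \in \R$ put~$\sL_a = e^{iaT}\, \sL\, e^{-iaT}$. The difference~$\sL_a-\sJ$ has a bounded kernel. By Lemma~\ref{lemL2}, $U(t)^* \sL_a U(t)$ therefore converges weakly to~$\sJ^\tout$ for every~$a$. We apply~\eqref{mor} to~$e^{-iaT} \psi$, drop the non-negative term and integrate from~$t_1$ to infinity. This gives
\[ \re (\psi \,|\, \sJ^\tout H^\tout \psi) \geq \re \big( \psi(t_1) \,|\, \sL_a H(t_1)\, \psi(t_1) \big) - C_\psi \int_{t_1}^\infty b_1\, dt \]
with~$C_\psi$ independent of~$a$.

As~$a \to \pm\infty$, we have~$\sL_a \to \pm 1$ strongly. This follows from~\eqref{shift}, because on~$L^2(I')$ the operator~$\sL-\sJ$ is compact and~$e^{-iaT}$ tends weakly to zero. Letting first~$a \to \pm\infty$ and then~$t_1 \to \infty$, we obtain
\begin{equation} \label{twosigns}
\re (\psi \,|\, \sJ^\tout H^\tout \psi) \geq \pm\, (\psi \,|\, H^\tout \psi)
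\end{equation}
for both signs. By density, this extends to all~$\psi \in L^2(I',\W)$.

Now let~$\psi \in L^2(I',\W)$ lie in the spectral subspace where~$\pm H^\tout>0$. Put
\[ X = 1 \mp \sJ^\tout \geq 0\,, \qquad \psi_\sigma = e^{-\sigma |H^\tout|}\, \psi \quad (\sigma \geq 0)\,. \]
By~\eqref{twosigns},
\[ \frac{d}{d\sigma}\, (\psi_\sigma | X \psi_\sigma) = 2 \re (\psi_\sigma | \sJ^\tout H^\tout \psi_\sigma) \mp 2\, (\psi_\sigma | H^\tout \psi_\sigma) \geq 0\,. \]
Thus~$(\psi_\sigma|X\psi_\sigma)$ is non-negative and non-decreasing, and it tends to zero as~$\sigma \to \infty$. It must vanish identically. Hence~$X\psi=0$, which means that~$\sJ^\tout \psi = \pm \psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmopgen}]
By~\eqref{reverse}, the corresponding limit for~$t \to -\infty$ is~$-\sgn H^\tin$. Letting~$t_1 \to -\infty$ and~$t_2 \to \infty$ in~\eqref{boundary}, we obtain~\eqref{Sdef} with the operators~\eqref{mean}. They have norm at most one, and the integrand is continuous by Lemma~\ref{lemasy}.
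\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmop}]
The first alternative is a special case of Theorem~\ref{thmmopgen}. For the second, write~$H_m(t) = H^0_m + V(t)$, where~$H^0_m$ is the vacuum Hamiltonian and~$V=-\gamma^0 \B$. We keep the dynamics, and with it~\eqref{green}, but use~$H_m^0$ as the energy operator in Lemmas~\ref{lemasy} and~\ref{lemmor} and in Proposition~\ref{prpJ}. It satisfies~(A) and~(C) with~$\W=W^{1,2}$ and~$G=2m_L$. In the above proofs, the energy operator is linked to the dynamics only through~\eqref{energy}, which is now replaced by
\[ (\partial_t + iH_m)\, (H^0_m \psi_m) = i\,[V,H^0_m]\, \psi_m\,. \]
Since~$\|[V,H^0_m]\, f\| \leq C\, |\B(t)|_{C^1} \|f\|_\W$, the commutator obeys the bound which~(B$_1$) provided for~$\dot{H}_m$. The proofs therefore apply unchanged, with~$H_m^\tout$ the limit of~$U_m(t_0,t)\, H^0_m\, U_m(t,t_0)$.
\end{proof}

\section{Hadamard Form of the Fermionic Projector}
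In this section we assume~(A), (C) and~(B$_p$) for all~$p \geq 1$. We fix~$m \in I$, omit it as an index, and set
\[ \Pi^\pm_\tin = \tfrac{1}{2}\, (1 \pm \sgn H^\tin)\,, \qquad \Pi^\pm_\tout = \tfrac{1}{2}\, (1 \pm \sgn H^\tout)\,. \]

\subsection{Frequency Estimates for the In and Out Solutions}
\begin{Prp} \label{prpout}
If~$\psi$ lies in the range of~$\Pi^\pm_\tout$ or of~$\Pi^\pm_\tin$, then~$\WF(\psi) \subset \Nc^\pm$.
\end{Prp}
\noindent
We measure the sign of the frequency by a Hilbert transform in time. The point is that its commutator with~$H(t)$ has a smooth kernel.

\begin{proof}
We treat~$\Pi^+_\tout$. The proof for~$\Pi^-_\tout$ is the same with~$\psi+\Theta\psi$ in place of~$\psi-\Theta\psi$ below, and the other two cases follow from~\eqref{reverse}. We shall show that for~$\zeta \in C^\infty_0((t_0+1,\infty))$ and all~$p$,
\begin{equation} \label{freq}
\Big\| \int \zeta(t)\, e^{-i\lambda t}\, \psi(t)\, dt \Big\| \leq C_p\, \lambda^{-p}\, \|\psi\| \qquad \text{for } \lambda \geq 1\,.
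\end{equation}
This suffices for the following reason. Pairing with localized spatial plane waves, we see that over~$\{t>t_0+1\}$ the set~$\WF(\psi)$ contains no covector with~$\xi(\partial_t)>0$. By propagation of singularities~\cite{De}, $\WF(\psi)$ consists of null covectors and is invariant under the geodesic flow. Every inextendible null geodesic enters~$\{t>t_0+1\}$, and thus~$\WF(\psi) \subset \Nc^+$.

By density, it is enough to prove~\eqref{freq} for data in~$\W$. We may also change the Hamiltonian for~$t<t_0+1$. We replace it by~$H(\tau(t))$, where~$\tau : \R \to [t_0,\infty)$ is smooth, equals~$t$ for~$t \geq t_0+1$ and is constant for~$t \leq t_0$. Then~$H(t) \in \Lin(\W,\K)$ is smooth on~$\R$, its inverse is uniformly bounded, and all its derivatives are bounded and integrable. By Kato's theorem for self-adjoint generators with constant domain~\cite{Ka70}, it generates a unitary evolution which is strongly continuous on~$\W$. This evolution is uniformly bounded on~$\W$ by Lemma~\ref{lemasy}~(ii). In particular, $\psi(t)$ is bounded in~$\W$ and~$\dot{\psi}(t)$ is bounded in~$\K$.

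Choose an even real Schwartz function~$\rho$ with~$\rho(0)=1$ and~$\supp \hat{\rho} \subset (-\delta,\delta)$, and define
\[ (\Theta \psi)(t) := \frac{i}{\pi}\, \mathrm{PP}\!\int \frac{\rho(s)}{s}\, \psi(t+s)\, ds\,, \qquad u := \psi - \Theta \psi\,. \]
Then~$\Theta\, e^{-iEt} = \sigma(E)\, e^{-iEt}$, where~$\sigma(E) = \frac{1}{\pi} \int \rho(s)\, s^{-1} \sin(Es)\, ds$ is smooth and equals~$\sgn E$ for~$|E| \geq \delta$.

\emph{Step 1: $u$ vanishes at infinity.} By Duhamel's formula,
\[ \big\| \psi(t+s) - e^{-isH(t)}\, \psi(t) \big\| \leq C_\psi\, |s|\, \Big| \int_t^{t+s} \|\dot{H}\|_{\Lin(\W,\K)}\, dt' \Big|\,. \]
Dominated convergence shows that~$(\Theta\psi)(t) - \sigma(H(t))\, \psi(t) \to 0$ as~$t \to \infty$. Furthermore, $\sigma(H(t)) = \sgn H(t)$, and~$\sgn H(t)\, \psi(t) - \psi(t) \to 0$ by Lemma~\ref{lemasy}. Hence~$u(t) \to 0$.

\emph{Step 2: the equation for~$u$.} In the sense of Duhamel's formula, $(i\partial_t - H)\, u = w$ with
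\begin{gather*}
w(t) = \int Q(t,t')\, \psi(t')\, dt'\,, \\
Q(t,t') = \frac{\rho(t'-t)}{\pi i}\, \frac{H(t')-H(t)}{t'-t} = \frac{\rho(t'-t)}{\pi i} \int_0^1 \dot{H}\big(t+\theta (t'-t)\big)\, d\theta\,.
\end{gather*}
Indeed, this is a direct computation if the integrals are restricted to~$|t'-t|>\epsilon$, and the truncated~$u$ and~$w$ converge uniformly in~$\K$ as~$\epsilon \searrow 0$. Substituting~$\psi = iH^{-1} \dot{\psi}$ and integrating by parts, we get
\[ w(t) = -i \int \partial_{t'} \big( Q(t,t')\, H(t')^{-1} \big)\, \psi(t')\, dt'\,. \]
The new kernel is a bounded operator on~$\K$. The norm of each of its $t$-derivatives is at most a finite sum of terms
\[ C\, |\rho^{(j)}(t'-t)| \int_0^1 \big\| H^{(l)}\big(t+\theta(t'-t)\big) \big\|_{\Lin(\W,\K)}\, d\theta \qquad \text{with } l \geq 1\,. \]
In the variables~$t$ and~$t'-t$ one sees that these terms are integrable over~$\R^2$. Therefore~$\int \|w^{(p)}(t)\|\, dt \leq C_p\, \|\psi\|$ for all~$p \geq 0$.

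\emph{Step 3: conclusion.} By Steps~1 and~2, $u(t) = i \int_t^\infty U(t,s)\, w(s)\, ds$. Lemma~\ref{lemreg} in the appendix gives~$\sup_t \|u^{(p)}(t)\| \leq C_p\, \|\psi\|$. With~$\zeta_\lambda = \zeta\, e^{-i\lambda t}$, integration by parts shows that~$\|\int \zeta_\lambda\, u\, dt\| \leq C_p\, \lambda^{-p}\, \|\psi\|$. On the other hand, the kernel of~$\Theta$ is odd, so that
\[ \int \zeta_\lambda\, u\, dt = 2 \int \zeta_\lambda\, \psi\, dt + \int (\Theta \zeta_\lambda - \zeta_\lambda)\, \psi\, dt\,. \]
The multiplier~$\sigma-1$ vanishes for~$E \geq \delta$, whereas the frequency profile of~$\zeta_\lambda$ is a fixed Schwartz function centered at~$E=\lambda$. Thus~$\|\Theta \zeta_\lambda - \zeta_\lambda\|_{L^1} = O(\lambda^{-\infty})$, and~\eqref{freq} follows.
\end{proof}

\subsection{Proof of the Hadamard Form}
\begin{proof}[Proof of Theorems~\ref{thmhad} and~\ref{thmcurved}]
The conditions of Section~\ref{secasy} hold in both cases. Theorem~\ref{thmmopgen} gives the mass oscillation property and~\eqref{mean}, which we write as
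\[ 1 \pm \Sig = \Pi^\pm_\tin + \Pi^\pm_\tout\,. \]
Let~$\Pi^+=\chi_{[0,\infty)}(\Sig)$ and~$\Pi^-=\chi_{(-\infty,0)}(\Sig)$. On the range of~$\Pi^\pm$ we have~$1 \pm \Sig \geq 1$, so this operator is invertible there. Every~$\psi$ in this range is therefore of the form
\[ \psi = (1 \pm \Sig)\, \phi = \Pi^\pm_\tin\, \phi + \Pi^\pm_\tout\, \phi \qquad \text{with } \phi \in \H_m\,. \]
By Proposition~\ref{prpout}, $\WF(\psi) \subset \Nc^\pm$. Lemma~\ref{lemcrit} completes the proof.
\end{proof}

\section{Counterexamples to the Hadamard Form}
\subsection{Slowly Decaying Potentials}
We now prove Theorem~\ref{thmsharp}. The potential will be a sequence of long, weak pulses. The $n$-th pulse is in resonance with a wave packet of frequency~$\lambda_n$ and converts a polynomially small part of it to negative frequency. Let~$H$ be the vacuum Hamiltonian of mass~$m$ and~$\pi^\pm = \frac{1}{2}(1 \pm \sgn H)$. We construct the Hermitian matrix~$V=-\gamma^0 \B$, with~$V=0$ for~$t \leq 1$. We may assume that~$\varepsilon<1/2$.

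\emph{Step 1: the wave packets.} Choose non-zero~$\zeta \in C^\infty_0((-1,1))$ and~$\varphi \in C^\infty_0(\{|\vec{x}|<1\})$, and a spinor~$\Xi \neq 0$ with~$\gamma^0 \gamma^3\, \Xi = \Xi$. Put
\[ f_\lambda = c_\lambda\, e^{-i\lambda (t-x^3)}\, \zeta(t)\, \varphi(\vec{x})\, \gamma^0\, \Xi\,, \qquad \phi_\lambda = (k_m f_\lambda)|_{t=0} = \frac{1}{2\pi} \int e^{itH} \gamma^0 f_\lambda(t)\, dt\,. \]
The data~$\phi_\lambda$ do not depend on~$V$ and are supported in~$|\vec{x}| \leq 2$. With~$\omega=(|\vec{k}|^2+m^2)^{1/2}$,
\[ \hat{\phi}_\lambda(\vec{k}) = \frac{c_\lambda}{2\pi} \sum_\pm \hat{\zeta}(\lambda \mp \omega)\; \hat{\varphi}(\vec{k}-\lambda \vec{e}_3)\; \pi^\pm(\vec{k})\, \Xi\,. \]
For~$\vec{k}=\lambda \vec{e}_3+\vec{\eta}$ and~$\lambda \to \infty$, the sum converges in~$L^2(d^3\eta)$ to~$\hat{\zeta}(-\eta_3)\, \hat{\varphi}(\vec{\eta})\, \Xi \neq 0$. For large~$\lambda$ we can thus arrange~$\|\phi_\lambda\|=1$ with bounded~$c_\lambda$, and then~$\|\phi_\lambda\|_{W^{j,2}} \leq C_j \lambda^j$. The phase of~$f_\lambda$ has its differential in~$\Nc^+$. By~\eqref{supform},
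\begin{equation} \label{test}
\|\Pi^- \phi_\lambda\| = O(\lambda^{-\infty}) \qquad \text{for every Hadamard pair } \Pi^\pm\,.
\end{equation}

\emph{Step 2: one pulse.} Set~$t_1=1$. Suppose that integers~$t_1<\dots<t_n$ and pulses~$V_j \in C^\infty_0((t_j,t_{j+1}) \times \R^3)$ for~$j<n$ have been chosen. Let~$\psi$ be the solution with data~$\phi_\lambda$ in the potential~$V_1+\dots+V_{n-1}$. It is supported in~$|\vec{x}| \leq t+2$ and is free for~$t \geq t_n$. Proposition~\ref{prpout}, Lemma~\ref{lemcrit} and~\eqref{test} give
\begin{equation} \label{almostpos}
\|\pi^- \psi(t)\| = O(\lambda^{-\infty}) \qquad \text{for } t \geq t_n\,.
\end{equation}
Free massive solutions obey the dispersive estimate~$\|e^{-itH} f\|_{L^\infty} \leq C\, (1+|t|)^{-3/2}\, \|f\|_{W^{r,1}}$ for some fixed integer~$r$ (see~\cite[Section~7.2]{Ho}). Combining it with the energy estimates on~$[0,t_n]$, we obtain
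\begin{equation} \label{disp}
|\partial^\alpha \psi(t,\vec{x})| \leq C_{n,\alpha}\, \lambda^{|\alpha|+r}\, t^{-3/2} \qquad \text{for } t \geq t_n\,.
\end{equation}

In the Dirac representation, the map~$\psi \mapsto \gamma^2 \psi^*$ (with~$*$ complex conjugation) is anti-unitary and anti-commutes with~$H$. Let~$\psi^c = z\, \gamma^2 \psi^*$, where~$z \in \{1,i\}$ will be chosen below. For~$t \geq t_n$ this is a free solution with~$|\psi^c|=|\psi|$ pointwise and~$\|\pi^+ \psi^c\| = \|\pi^- \psi\|$.

Fix~$s=4r+q+1$ and a non-negative function~$\vartheta \in C^\infty_0((0,1))$ with integral one. For an integer~$t_{n+1}>t_n$ we define
\[ V_n = \eta(t)\, t^3\, \big( \psi^c\, \psi^\dagger + \psi\, (\psi^c)^\dagger \big)\,, \qquad \eta(t) = \kappa \sum_{l=t_n}^{t_{n+1}-1} a(l+1)\, \vartheta(t-l)\,, \]
with~$\kappa>0$ determined by~$\int \eta\, dt = \lambda^{-s}$. Then~$|\eta^{(j)}| \leq C_j\, \kappa\, a$ and~$\int |\eta^{(j)}|\, dt \leq C_j\, \lambda^{-s}$. By~\eqref{disp},
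\begin{equation} \label{pulse}
|\partial^\alpha V_n(t)|_{C^0} \leq C_{n,\alpha}\, \lambda^{|\alpha|+2r}\, \kappa\, a(t)\,, \qquad \int |\partial^\alpha V_n|_{C^0}\, dt \leq C_{n,\alpha}\, \lambda^{|\alpha|+2r-s}\,.
\end{equation}
Here and in the rest of this step, the constants are independent of~$\lambda$, $t_{n+1}$ and~$z$.

Pointwise we have
\[ (\psi^c)^\dagger\, V_n\, \psi = \eta\, t^3\, \big( |\psi|^4 + ((\psi^c)^\dagger \psi)^2 \big)\,. \]
The last term changes sign when~$z=1$ is replaced by~$z=i$. We choose~$z$ such that its contribution to the space-time integral has non-negative real part. Since~$\|\psi\|=1$ and~$\psi(t)$ is supported in a ball of radius~$3t$, the Schwarz inequality bounds~$t^3 \int |\psi|^4\, d^3x$ from below. Hence, with an absolute constant~$c>0$,
\begin{equation} \label{born}
\re \int (\psi^c \,|\, V_n \psi)\, dt \geq c\, \lambda^{-s}\,.
\end{equation}

Let~$\psi'$ be the solution with data~$\phi_\lambda$ in the potential~$V_1+\dots+V_n$, and let~$v=\int |V_n|_{C^0}\, dt$. Then~$\|\psi'-\psi\| \leq v$ at all times, and~$\partial_t (\psi^c|\psi') = -i\, (\psi^c|V_n \psi')$ for~$t \geq t_n$. By~\eqref{almostpos}, we have~$(\psi^c|\psi') = O(\lambda^{-\infty})$ at time~$t_n$, and~$|(\psi^c|\psi')| \leq \|\pi^- \psi'\| + O(\lambda^{-\infty})$ at time~$t_{n+1}$. With~\eqref{born} it follows that
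\begin{equation} \label{mix}
\|\pi^- \psi'(t_{n+1})\| \geq c\, \lambda^{-s} - v^2 - O(\lambda^{-\infty}) \geq \tfrac{c}{2}\, \lambda^{-s}
\end{equation}
for large~$\lambda$, because~$v^2 \leq C_n\, \lambda^{4r-2s}$ and~$s>4r$.

\emph{Step 3: the sum of the pulses.} Set~$\lambda_0=1$. In the $n$-th step we first choose~$\lambda=\lambda_n \geq \lambda_{n-1}+1$ so large that~\eqref{mix} holds and that, by~\eqref{pulse},
\[ \int |\partial^\alpha V_n|_{C^0}\, dt \leq 2^{-n} \min\big( \varepsilon, \tfrac{c}{4}\, \lambda_{n-1}^{-s} \big) \qquad \text{for } |\alpha| \leq q\,. \]
As~$a$ is not integrable, $\kappa \to 0$ when~$t_{n+1} \to \infty$. We can therefore choose~$t_{n+1}$ such that~$|\partial^\alpha V_n(t)|_{C^0} \leq a(t)$ for~$|\alpha| \leq n$. The potential given by~$V=\sum_n V_n$ is smooth and satisfies~\eqref{env} and~\eqref{small}. In particular it tends to zero and satisfies~\eqref{decay} for~$p=1$, so Theorem~\ref{thmmop} applies in every interval.

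We identify solutions with their data at~$t=0$. Then~$\sgn H^\tin = \sgn H$. Since~$V(t_j)=0$, the operator~$\sgn H^\tout$ is the strong limit of~$U(0,t_j) \sgn(H)\, U(t_j,0)$. For a normalized solution, the $j$-th pulse changes the norm of the negative frequency part by at most~$\int |V_j|_{C^0}\, dt$. Thus~\eqref{mix} gives
\begin{equation} \label{outbad}
\|\Pi^-_\tout\, \phi_{\lambda_n}\| \geq \tfrac{c}{4}\, \lambda_n^{-s}\,.
\end{equation}

\emph{Step 4: passing to the fermionic projector.} We have
\[ \|\sgn H^\tout - \sgn H^\tin\| \leq \int \big\| [V, \sgn H] \big\|\, dt \leq 2\varepsilon < 1\,, \]
so~$\Sig$ is invertible. By~\eqref{mean}, $\Sig\, \Pi^-_\tin = \Pi^-_\tout\, \Sig$ and~$\Sig\, \Pi^-_\tout = \Pi^-_\tin\, \Sig$. Hence~$|\Sig|$ commutes with both projections, and the unitary operator~$\sgn \Sig = 1-2\chi_{(-\infty,0)}(\Sig)$ intertwines them. (This is the usual algebra of a pair of projections, cf.~\cite[\S I.4.6]{Ka}.) Therefore
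\[ \|\Pi^-_\tout\, \phi_\lambda\| = \|\Pi^-_\tin \sgn(\Sig)\, \phi_\lambda\| \leq \|\pi^- \phi_\lambda\| + 2\, \|\chi_{(-\infty,0)}(\Sig)\, \phi_\lambda\|\,. \]
The first term on the right is~$O(\lambda^{-\infty})$ by the formula for~$\hat{\phi}_\lambda$. If the fermionic projector were of Hadamard form, the same would hold for the second term by~\eqref{test}. This contradicts~\eqref{outbad} and proves Theorem~\ref{thmsharp}. \qed

\subsection{Static Backgrounds} \label{secstatic}
We first show that the constant in~\eqref{size} is optimal. Let~$\B=m_0$ be a constant with~$m_0>m_L$. For~$m_L<m<m_0$, the equation~\eqref{dirac} is the vacuum equation with the negative mass~$m-m_0$. Multiplication by~$\gamma^5$ transforms it to the mass~$m_0-m$. This map preserves the scalar product and the frequency, but reverses the sign of the spin scalar product. Hence~$\Sig_m = -\sgn H_m$ for these masses. The fermionic projector then consists of the solutions of positive frequency, and by Lemma~\ref{lemcrit} it is not of Hadamard form.

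A varying lapse function can produce the same reversal on an infinite family of modes.

\begin{proof}[Proof of Theorem~\ref{thmstatic}]
Write~$z=x^3$ and~$N=2+\cos 2z$. Here~\eqref{ham} gives
\[ H_m = -i\gamma^0 \vec{\gamma} \vec{\nabla} + mN\gamma^0\,, \qquad H_m^2 = -\Delta + m^2 N^2 + m N'\, i\gamma^3\,. \]
By analytic perturbation theory~\cite[Theorem~VII.3.9]{Ka}, there is an orthonormal eigenbasis~$u_n(m)$ with eigenvalues~$E_n(m)$, all real analytic in~$m$. The matrix~$i\gamma^3$ is Hermitian with eigenvalues~$\pm 1$. Hence each~$E_n^2$ has the form~$|k|^2+e_j(m)$, where~$k \in \mathbb{Z}^2$ and~$e_j$ is an analytic eigenvalue of one of the operators
\[ -\partial_z^2 + m^2 N^2 \pm m N' \qquad \text{on } \R/2\pi\mathbb{Z}\,. \]
Since~$\gamma^0\gamma^5$ anti-commutes with~$H_m$, both square roots occur for all~$k$ and~$j$.

We now choose the interval. At~$m=0$, the eigenvalue~$1$ of~$-\partial_z^2$ has the eigenspace spanned by~$\cos z$ and~$\sin z$. The compression of~$N'=-2\sin 2z$ to this space has the eigenvalues~$\pm 1$. So there is a branch~$e_*(m) = 1-m+O(m^2)$, and we fix a compact interval of small positive masses on which~$e_*>0$ and~$e_*'<0$.

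In general, $e_j'$ is the expectation value of~$2mN^2 \pm N'$ in the corresponding eigenfunction. For a large eigenvalue, this eigenfunction is within~$O(1/\ell)$ in~$L^2$ of the span of~$e^{\pm i \ell z}$ for a large integer~$\ell$, and the compression of~$N'$ to this span vanishes. As~$N \geq 1$, all but finitely many branches satisfy~$e_j' \geq m$ on our interval. The remaining ones are analytic and non-constant, because~$e_j \geq m^2-2m$. After passing to a subinterval~$I$, we thus have~$|e_j'| \geq c>0$ for all~$j$, that is,
\begin{equation} \label{mono}
2\, |E_n|\, |E_n'| \geq c \qquad \text{on~$I$ for all } n\,.
\end{equation}

For~$\psi \in \H^\infty$ we expand
\[ \p\psi = \sum_n v_n\,, \qquad v_n(t) = \int_I c_n(m)\, e^{-iE_n(m) t}\, u_n(m)\, dm\,. \]
Plancherel's theorem gives~$\int \|v_n\|^2\, dt = 2\pi \int_I |c_n|^2\, |E_n'|^{-1}\, dm$. The data being smooth, the coefficients~$c_n$ decay faster than any power of~$|E_n|$, uniformly in~$m$. By~\eqref{mono} and Weyl's law, the series converges absolutely in~$L^2(\M)$.

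Again by Plancherel's theorem, $\bra v_n|v_l \ket$ involves~$(u_n(m)|\beta u_l(m'))$ only at points where~$E_n(m)=E_l(m')$. The identity
\[ \big( E_n(m)-E_l(m') \big)\, \big( u_n(m) \,|\, u_l(m') \big) = (m-m')\, \big( u_n(m) \,|\, \beta\, u_l(m') \big) \]
shows that at such points this matrix element vanishes if~$m \neq m'$. Differentiating the identity in~$m$, we see that it equals~$\delta_{nl}\, E_n'(m)$ if~$m=m'$. We conclude that
\[ \bra \p\psi | \p\psi \ket = \sum_n \int_I \sgn(E_n')\, |c_n(m)|^2\, dm\,. \]
So the strong mass oscillation property holds in~$I$, with the strongly continuous family~$\Sig_m\, u_n = \sgn(E_n')\, u_n$.

Finally, fix~$m \in I$. For every integer~$l \geq 1$, the positive eigenvalue~$E_{n_l} = (l^2+e_*)^{1/2}$ is decreasing in~$m$. Therefore the solution~$\psi = \sum_l l^{-1}\, e^{-iE_{n_l} t}\, u_{n_l}$ lies in the negative spectral subspace of~$\Sig_m$. It has positive frequency, so it satisfies~\eqref{freq}, and~$\WF(\psi) \subset \Nc^+$. It is not smooth, since its data are not in the domain of~$H_m$. Hence~$\WF(\psi) \not\subset \Nc^-$, and Lemma~\ref{lemcrit} shows that the fermionic projector is not of Hadamard form.
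\end{proof}

\appendix
\section{Uniform Estimates of Time Derivatives}
Let~$H(t)$, $t \in \R$, and its evolution~$U(t,s)$ be as in the proof of Proposition~\ref{prpout}. For~$w \in L^1(\R,\K)$ we set
\[ (\cR w)(t) = i \int_t^\infty U(t,s)\, w(s)\, ds\,. \]
This is the solution of~$(i\partial_t-H)\, u=w$ which vanishes as~$t \to \infty$. We abbreviate~$n_p(w)(t) = \sum_{j \leq p} \|w^{(j)}(t)\|$.

\begin{Lemma} \label{lemreg}
If~$w \in W^{p,1}(\R,\K)$, then~$\cR w \in C^p(\R,\K)$ and
\[ n_p(\cR w)(t) \leq C_p \int_t^\infty n_p(w)\, ds\,. \]
\end{Lemma}
\begin{proof}
The case~$p=0$ follows from unitarity. Assume the claim for~$p$, and let~$w \in W^{p+1,1}$ and~$u=\cR w$. Since~$iU(t,s) = \partial_s U(t,s)\, H(s)^{-1}$, integration by parts gives
\[ u(t) = -H(t)^{-1} w(t) - \int_t^\infty U(t,s)\, \partial_s \big( H^{-1} w \big)\, ds\,. \]
Here~$\partial_s(H^{-1}w) \in L^1(\R,\W)$. Thus~$u$ is bounded and continuous in~$\W$. Consequently it is~$C^1$ in~$\K$, with bounded derivative~$\dot{u} = -i\,(Hu+w)$.

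Denoting difference quotients by~$\Delta_h$, we have~$\Delta_h u = \cR \big( \Delta_h w + (\Delta_h H)\, u(.+h) \big)$. As~$h \to 0$, the argument converges in~$L^1(\R,\K)$ to~$\dot{w}+\dot{H} u$. Inserting~$u = H^{-1}(i\dot{u}-w)$, we obtain the Volterra equation
\[ \dot{u} = \cR\, (A \dot{u} + \tilde{w}) \qquad \text{with} \qquad A = i \dot{H} H^{-1}\,, \quad \tilde{w} = \dot{w} - \dot{H} H^{-1} w\,. \]
The function~$A$ and all its derivatives are bounded and integrable in~$\Lin(\K)$. Hence~$n_p(\tilde{w}) \leq C\, n_{p+1}(w)$, and~$n_p(Av) \leq b\, n_p(v)$ with an integrable function~$b$. The induction hypothesis yields
\[ n_p \big( (\cR A)^j\, \cR \tilde{w} \big)(t) \leq \frac{(C_p \|b\|_{L^1})^j}{j!}\; C_p \int_t^\infty n_p(\tilde{w})\, ds\,. \]
The series~$\sum_j (\cR A)^j\, \cR \tilde{w}$ therefore converges uniformly together with~$p$ derivatives. Its sum is~$\dot{u}$, because bounded solutions of the Volterra equation are unique. This proves the claim for~$p+1$.
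\end{proof}

\end{document}
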